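\documentclass[a4paper]{amsart}
\usepackage{amssymb,hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{thmintro}{Theorem}
\newtheorem{egintro}[thmintro]{Example}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\OI}{\mathcal{O}_\infty}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\Ka}{\overline{K}{}_1^{\mathrm{alg}}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aff}{Aff}
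\DeclareMathOperator{\Ad}{Ad}

\title[Rokhlin actions on classifiable $C^*$-algebras]{Rokhlin actions of compact quantum groups on classifiable $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $G$ be a coamenable compact quantum group such that $C(G)$ is separable, nuclear and satisfies the UCT. We show that a Rokhlin action of $G$ on a unital classifiable $C^*$-algebra is determined up to conjugacy by the maps that its coaction induces on ordinary $K$-theory and on traces.

We also determine which maps occur. For purely infinite algebras this is done for every such $G$. For stably finite algebras it is done for a class containing all second countable compact groups and the duals of all countable torsion-free amenable groups. For compact connected Lie groups with torsion-free fundamental group, the only obstructions are a purity condition on $K$-theory and a density condition on its pairing with traces.
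\end{abstract}
\maketitle

\section{Introduction}

Once a class of operator algebras has been classified, the next task is to classify their symmetries. For injective factors this line of work goes back to Connes. For $C^*$-algebras, $K$-theory and traces create many new invariants, and the first general results for finite groups were obtained under the Rokhlin property. Izumi \cite{Izu} classified such actions on UCT Kirchberg algebras by the induced actions on $K$-theory, and described the modules that occur.

Gardella \cite{Gar} treated the circle. He proved that Rokhlin actions of $\T$ on unital Kirchberg algebras are conjugate exactly when they are unitally $KK^\T$-equivalent. Under the UCT, his complete invariant is a pure extension of $K$-groups, and every pure extension occurs. The statement about equivariant $KK$-theory was extended to compact groups by Arano and Kubota \cite{AK}, and far beyond the Rokhlin property by Gabe and Szab\'o \cite{GS}. These theorems concern algebras without traces.

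For general algebras, Barlak, Szab\'o and Voigt \cite{BSV} reduced conjugacy of Rokhlin actions of compact quantum groups to approximate unitary equivalence of coactions. Deciding the latter involves $K$-theory with coefficients and algebraic $K_1$ \cite{CGSTW}. Gir\'on Pacheco and Szab\'o \cite{GPS} used these invariants to classify Rokhlin kernels of finite groups. They reduced the invariant to $K$-theory in real rank zero, suggested that $K$-theory and traces should always suffice, and found the range for Kirchberg algebras. Strongly outer actions of discrete groups are studied in \cite{SO}.

Here we extend the $K$-theoretic classification and the range theorem of \cite{Gar} in two directions. The algebra may be any \emph{classifiable} $C^*$-algebra, meaning unital, simple, separable, nuclear, $\mathcal{Z}$-stable and satisfying the UCT. The circle is replaced by a coamenable compact quantum group $G$ such that $C(G)$ is separable, nuclear and satisfies the UCT. This is our standing assumption on $G$. It holds for second countable compact groups, for $SU_q(2)$, and for duals of countable amenable groups \cite{Tu}. An action is then a homomorphism $\alpha\colon A\to C(G)\otimes A$. We write $\Ell$ for $K$-theory, the unit class, traces and their pairing.

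\begin{thmintro}\label{A}
(See Theorem~\ref{thm:class}.) Rokhlin actions $\alpha$ and $\beta$ of $G$ on classifiable algebras $A$ and $B$ are conjugate if and only if there is an isomorphism $\theta_0\colon A\to B$ with
\[\Ell\big((\id\otimes\theta_0)\circ\alpha\big)=\Ell(\beta\circ\theta_0).\]
If $K_*(C(G))$ is torsion-free, then every isomorphism $\Ell(A)\to\Ell(B)$ intertwining $\Ell(\alpha)$ and $\Ell(\beta)$ is induced by a conjugacy.
\end{thmintro}

By the duality in \cite{BSV}, this also classifies up to cocycle conjugacy the approximately representable actions of a countable amenable group whose crossed products are classifiable.

The Rokhlin property forces $\Ell(\alpha)$ to have approximate equivariant left inverses. We call a morphism with this property \emph{approximately split}; see Definition~\ref{df:split}. Our second main result says that there is no other obstruction.

\begin{thmintro}\label{B}
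(See Theorem~\ref{thm:range}.) Let $A$ be classifiable. Suppose that $A$ is purely infinite, or that $G$ is a compact group, a finite quantum group, or the dual of a torsion-free amenable group. A morphism $\Ell(A)\to\Ell(C(G)\otimes A)$ is induced by a Rokhlin action on $A$ if and only if it is approximately split.
\end{thmintro}

For many groups the two theorems give an explicit list. Let $\Lambda$ be the exterior algebra over $\Z$ on odd generators $d_1,\dots,d_l$, and set $\omega=d_1\cdots d_l$.

\begin{thmintro}\label{C}
(See Corollary~\ref{cor:list}.) Let $G$ be a compact connected Lie group of rank $l$ with torsion-free fundamental group. The conjugacy classes of Rokhlin actions of $G$ on classifiable algebras correspond bijectively to the isomorphism classes of tuples $(M,u,X,\rho)$ consisting of
\begin{itemize}
\item a countable $\Z/2$-graded $\Lambda$-module $M$, and $u\in M_0$ with $d_iu=0$ for all $i$;
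\item a metrizable Choquet simplex $X$, possibly empty, with a continuous affine action of $G$;
\item a homomorphism $\rho\colon M_0\to\Aff(X)^G$ with $\rho(u)=1$;
\end{itemize}
and satisfying
\begin{enumerate}
\item[(i)] $\ker\omega=\sum_id_iM$, and this subgroup is pure in $M$;
\item[(ii)] $\rho((\omega M)_0)$ is dense in $\rho(M_0)$.
\end{enumerate}
The tuples with $l=1$ and $X=\emptyset$ also classify the Rokhlin actions of $SU_q(2)$ on unital UCT Kirchberg algebras.
\end{thmintro}

For $G=\T$, condition (i) says that $0\to\ker d_1\to M\to\ker d_1\to0$ is a pure extension, with a shift of degree in the last map. Thus $X=\emptyset$ gives the list in \cite{Gar}. Condition (ii) has no counterpart there, and it is quite restrictive.

\begin{egintro}
(See Example~\ref{eg}.) An irrational rotation algebra has exactly one Rokhlin action of $\T$ up to conjugacy, and none of $\T^2$. Every continuous affine circle action on a metrizable Choquet simplex is the action on traces of some Rokhlin action.
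\end{egintro}

Theorem~\ref{A} is proved by repeated averaging, as in Izumi's work, but carried out on invariants. The models in \cite{Izu,Gar} are inductive limits. For Theorem~\ref{B} we use instead the generalized inductive limits of Blackadar and Kirchberg \cite{BK}; Remark~\ref{rem:limits} explains why. Two limitations should be noted. We assume the UCT throughout. Also, for stably finite algebras our range theorem needs the hypothesis on $C(G)$ in Definition~\ref{df:T}, which holds for every compact group, and we do not know whether it can be dropped for quantum groups.

\section{Approximate morphisms and the Rokhlin property}

In this section we recall the Rokhlin property and describe what approximately multiplicative maps induce on $KK$-theory. The main result is Lemma~\ref{lma:key}, which replaces such local data by genuine $KK$-classes.

Let $\cN$ be the class of separable nuclear $C^*$-algebras satisfying the UCT. Homomorphisms between unital algebras are unital. Kasparov products are written as compositions. We set $Y_\infty=\ell^\infty(Y)/c_0(Y)$, with inclusion $\iota\colon Y\to Y_\infty$. An \emph{approximate morphism} from $Y$ to $B$ is an asymptotically multiplicative sequence of unital completely positive (ucp) maps $Y\to B$. For $Y\in\cN$, every homomorphism $Y\to B_\infty$ lifts to one, by the Choi--Effros theorem. Convergence of maps is always pointwise.

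Write $C=C(G)\in\cN$, with comultiplication $\Delta$. By coamenability, the counit $\epsilon$ is bounded and the Haar state $h$ is faithful. We also write $\Delta$ for $\Delta\otimes\id$. An \emph{action} on a unital algebra $A$ is an injective homomorphism $\alpha\colon A\to C\otimes A$ such that $\Delta\alpha=(\id\otimes\alpha)\alpha$ and $(C\otimes1)\alpha(A)$ has dense span. For a compact group, $\alpha(a)(g)=\alpha_{g^{-1}}(a)$.

By Kirchberg's slice lemma, a homomorphism on a minimal tensor product is injective if it kills no nonzero elementary tensor. In particular, $C\otimes Y_\infty\subseteq(C\otimes Y)_\infty$.

\begin{df}\label{df:Rp}
An action $\alpha$ on a unital algebra $A\in\cN$ has the \emph{Rokhlin property} if there is an approximate morphism $(\psi_k)$ from $C\otimes A$ to $A$ with
\[\psi_k\alpha\to\id_A\qquad\text{and}\qquad\alpha\psi_k-(\id\otimes\psi_k)\Delta\to0.\]
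\end{df}

This says that $\alpha$ is equivariantly sequentially split, which is the spatial Rokhlin property of \cite{BSV}. For compact groups it is the usual Rokhlin property.

\begin{thm}[{\cite[Section~5]{BSV}}]\label{thm:BSV}
If two Rokhlin actions on $A$ are approximately unitarily equivalent as homomorphisms $A\to C\otimes A$, then they are conjugate by an approximately inner automorphism.
\end{thm}

By the UCT, every $Y\in\cN$ has a \emph{presentation}: algebras $Y_m\in\cN$, with compatible $KK$-classes $Y_m\to Y_{m+1}$ and $i_m\colon Y_m\to Y$, which identify the groups $K_*(Y_m)$ with an increasing sequence of finitely generated subgroups exhausting $K_*(Y)$. If $D,P\in\cN$ and $K_*(P)$ is finitely generated, then the UCT and the K\"unneth theorem give
\begin{equation}\label{eq:cont}
KK_*(P,D\otimes Y)=\varinjlim KK_*(P,D\otimes Y_m).
\end{equation}
Two classes $x,x'\in KK(Y,B)$ agree on total $K$-theory, equivalently in $KL(Y,B)$, if and only if $xi_m=x'i_m$ for all $m$; see \cite{DL}.

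\begin{df}
For an abelian group $M$, set $M^\infty=\prod_kM/\bigoplus_kM$, and identify $M$ with the constant sequences. A \emph{germ} from $Y$ to $B$ is an element of $\varprojlim_mKK(Y_m,B)^\infty$.
\end{df}

By \eqref{eq:cont}, this does not depend on the presentation. A germ $r$ can be composed with $KK$-classes and tensored with any $D\in\cN$. It induces a map $K_*(Y)\to K_*(B)^\infty$, written $y\mapsto(r_ky)_k$. An approximate morphism induces a germ, compatibly with these operations. Indeed, $KK(Y_m,-)\cong K_0(Y_m^\vee\otimes-)$ for a Spanier--Whitehead dual $Y_m^\vee\in\cN$, and approximate morphisms act on projections by functional calculus.

Let $N(B)=\Ext(K_*(Y),K_{*+1}(B))\subseteq KK(Y,B)$ be the group of classes vanishing on $K$-theory. Right exactness of $\Ext$, and the surjectivity of the map from $N(B)$ to $\varprojlim\Ext(K_*(Y_m),K_{*+1}(B))$, give the following.
\begin{enumerate}
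\item[(E1)] Every class in $KK(Y_m,B)$ vanishing on $K$-theory equals $ei_m$ for some $e\in N(B)$.
\item[(E2)] If $e_m\in N(B)$ and $e_{m+1}i_m=e_mi_m$ for all $m$, then there is $e\in N(B)$ with $ei_m=e_mi_m$ for all $m$.
\end{enumerate}
If $K_*(D)$ has torsion, then $1_D\otimes e$ need not vanish on $K$-theory for $e\in N(B)$. The next lemma deals with this difficulty.

\begin{lma}\label{lma:key}
Let $Y,B,D\in\cN$, let $S\subseteq K_*(D\otimes Y)$, and let $x$ be a germ from $Y$ to $B$. Suppose that $xy$ and $(1\otimes x)s$ are constant sequences for all $y\in K_*(Y)$ and $s\in S$. Let $\cX$ be the set of classes in $KK(Y,B)$ taking these same values on $K_*(Y)$ and on $S$. Then for every $m$ and all large $k$ there is $x'\in\cX$ with $x'i_m=(xi_m)_k$.
\end{lma}
\begin{proof}
Write $S\cup\{0\}=\{s_1,s_2,\dots\}$, and say that $e$ \emph{kills} $s$ if $(1\otimes e)s=0$.
\medskip

\textbf{Claim:} \emph{for every $m$ there is $n(m)$ such that, if $e\in N(B)$ kills $s_1,\dots,s_{n(m)}$, then some $e'\in N(B)$ kills $S$ and satisfies $e'i_m=ei_m$.}

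We first treat all codomains with cyclic $K$-theory at once. Fix $j\in\{0,1\}$. For $q$ zero or a prime power, let $B^q\in\cN$ have $K_j=\Z/q$ and $K_{1-j}=0$. The finite group $H=\Ext(K_{1-j}(Y_m),\Z)$ maps onto $\Ext(K_{1-j}(Y_m),\Z/q)$. Let $H(n,q)\subseteq H$ be the preimage of
\[\{ei_m: e\in N(B^q)\text{ kills }s_1,\dots,s_n\}.\]
These subgroups decrease with $n$. For a prime $p$, reduction of coefficients gives $H(n,p^{t+1})\subseteq H(n,p^t)$. Hence $H(n,p^t)$ is constant once both $n$ and $t$ are large, and each of the finitely many remaining $t$ gives an eventually constant sequence in $n$. If $p$ does not divide $|H|$, then $H(n,p^t)=H$. Consequently there is $n(m)$ such that $H(n,q)=H(n(m),q)$ for all $n\geq n(m)$, all $q$, and both $j$.

The group $\varprojlim_t\Ext(K_{1-j}(Y_t),\Z/q)$ is profinite, and killing a given $s_i$ is a closed condition in it by \eqref{eq:cont}. Compactness and (E2) now prove the claim for every $B^q$. By taking finite direct sums, it holds with the same $n(m)$ for every codomain in $\cN$ with finitely generated $K$-theory.

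In general, choose $m'\geq m$ such that $s_1,\dots,s_{n(m)}$ come from $D\otimes Y_{m'}$. Let $(B_t)$ be a presentation of $B$. By \eqref{eq:cont} and (E1), there are $t$ and $f\in N(B_t)$ whose image in $N(B)$ agrees with $e$ on $Y_{m'}$. After increasing $t$, the class $f$ kills $s_1,\dots,s_{n(m)}$. Apply the previous case to $f$ and map the result to $N(B)$. This proves the claim.
\medskip

We may take $n(m)$ strictly increasing. Choose $x_0\in KK(Y,B)$ agreeing with $x$ on $K_*(Y)$. Apply (E1) to $(xi_{m'})_k-x_0i_{m'}$, with $m'$ as above. For all large $k$, we get $e_m\in N(B)$ such that $x_0+e_m$ agrees with $x$ on $s_1,\dots,s_{n(m)}$ and $(x_0+e_m)i_m=(xi_m)_k$.

Fix one such $e_m$ for each $m$. The claim gives $e_m'$ killing $S$ with $e_m'i_m=(e_{m+1}-e_m)i_m$. Applying (E2) to the classes $e_m-\sum_{t<m}e_t'$ yields $e$ with $x_0+e\in\cX$. So we could have chosen $x_0\in\cX$. With this choice, $e_m$ kills $s_1,\dots,s_{n(m)}$. The claim replaces it by a class $e'$ killing $S$, and we take $x'=x_0+e'$.
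\end{proof}

\section{$K$-theoretic and tracial obstructions}

In this section we show that the invariant of a Rokhlin action is approximately split; see Theorem~\ref{thm:nec}. For the groups in Theorem~\ref{C}, we then translate this condition into purity and density; see Proposition~\ref{prop:ext}.

For a unital $C^*$-algebra $Y$, let $V(Y)=\Aff T(Y)$, which is zero if $T(Y)=\emptyset$. Write $\wh y(\tau)=\tau(y)$, extending scalars if $y$ is not self-adjoint, and let $\rho\colon K_0(Y)\to V(Y)$ be the pairing. Set $\Ell(Y)=(K_*(Y),[1],V(Y),\rho)$. A \emph{morphism} consists of a graded homomorphism preserving $[1]$ and a positive unital linear map, compatible with $\rho$. We denote both by the same letter.

Extreme traces on $C\otimes Y$ are product traces. Hence a positive unital map $\mu\colon V(Y)\to V(B)$ induces a positive unital map $1\otimes\mu\colon V(C\otimes Y)\to V(C\otimes B)$, given by $\wh c\otimes\wh y\mapsto\wh c\otimes\mu\wh y$.

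From now on, $A$ is classifiable and $E=C\otimes A$.

\begin{df}\label{df:split}
A morphism $\sa\colon\Ell(A)\to\Ell(E)$ is \emph{approximately split} if there are a germ $r$ from $E$ to $A$ and positive unital maps $\mu_k\colon V(E)\to V(A)$ such that:
\begin{enumerate}
\item[(R1)] $r\sa=\id$ on $K_*(A)$, and $\mu_k\sa\to\id$ on $V(A)$;
\item[(R2)] $\sa r=(1\otimes r)\Delta$ on $K_*(E)$, and $\sa\mu_k-(1\otimes\mu_k)\Delta\to0$ on $V(E)$;
\item[(R3)] $\rho r_k-\mu_k\rho\to0$ on $K_0(E)$, and for each nonzero projection $p$ over $E$, the class $r_k[p]$ is that of a nonzero projection for all large $k$.
\end{enumerate}
\end{df}

If $A$ is purely infinite, then (R3) and the conditions on $\mu_k$ are vacuous. We use Lazar's selection theorem \cite[Theorem~3.1]{Laz} in the following form.
\begin{enumerate}
\item[(L)] Let $X$ be a Choquet simplex, let $Q$ be a metrizable compact convex set, and let $O\subseteq X\times Q$ be convex. If the projection $O\to X$ is open and surjective, then some continuous affine map $X\to Q$ has its graph in $\overline O$.
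\end{enumerate}

\begin{thm}\label{thm:nec}
If $\alpha$ is a Rokhlin action on $A$, then $\Ell(\alpha)$ is approximately split.
\end{thm}
\begin{proof}
Let $(\psi_k)$ be as in Definition~\ref{df:Rp}, with germ $r$. Fix a finite set $F\subseteq E$ and $\delta>0$. By weak$^*$ compactness, for large $k$ the open convex set
\[\{(\tau,\sigma)\in T(A)\times T(E):|\tau(\psi_kf)-\sigma(f)|<\delta\text{ for all }f\in F\}\]
projects onto $T(A)$. By (L) and a diagonal argument, there are positive unital maps $\mu_k$ with
\begin{equation}\label{eq:mu}
\wh{\psi_kf}-\mu_k\wh f\to0\qquad(f\in E).
\end{equation}
Checking on elementary tensors, the same relation holds between $\id\otimes\psi_k$ and $1\otimes\mu_k$. This gives (R1), (R2) and the first half of (R3).

For the second half, we show that $(\psi_k)$ is asymptotically isometric. Suppose that $f\geq0$ and $\psi_kf\to0$ along a free ultrafilter. Then $(\id\otimes\psi_k)\Delta f\to0$ along it. Applying $h\otimes\id$ gives $\psi_k(1\otimes(h\otimes\id)f)\to0$. Since $A$ is simple, $(h\otimes\id)f=0$, and so $f=0$.
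\end{proof}

Now suppose that $K_*(C)$ is free of finite rank, and that the algebra dual to the coalgebra $K_*(C)$ is the exterior algebra $\Lambda$. This holds for the Lie groups in Theorem~\ref{C}, by Hodgkin's theorem \cite{Hod}. It holds with $l=1$ for $SU_q(2)$, since there $K_0(C)=\Z[1]$ and $K_1(C)\cong\Z$.

Let $\Lambda^+$ be the ideal generated by the $d_i$. For a graded group $M$, let $J(M)=K_*(C)\otimes M=\Hom(\Lambda,M)$ be the coinduced $\Lambda$-module. Since $\Lambda$ is a Frobenius algebra, $J(M)\cong\Lambda\otimes M$ up to a shift of degree. For $M=K_*(A)$ we have $K_*(E)=J(M)$. A graded $\Lambda$-module structure on $M$ is the same as a coassociative map $\sa\colon M\to J(M)$ with $\epsilon\sa=\id$, and $\sa$ is then $\Lambda$-linear. It preserves the unit class exactly when $d_i[1]=0$ for all $i$.

\begin{prop}\label{prop:ext}
Give $M=K_*(A)$ a graded $\Lambda$-module structure with $d_i[1]=0$ for all $i$. If $A$ is stably finite, assume that $G$ is a connected group, and let $\gamma$ be a continuous action on $V(A)$ by order automorphisms fixing $\rho(M_0)$ pointwise. Let $\sa\colon\Ell(A)\to\Ell(E)$ be the resulting morphism, where $\sa(v)(g)=\gamma_{g^{-1}}v$. Then $\sa$ is approximately split if and only if conditions (i) and (ii) of Theorem~\ref{C} hold.
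\end{prop}
\begin{proof}
On $K$-theory, (R2) says that $r\colon J(M)\to M^\infty$ is $\Lambda$-linear. In the stably finite case, connectedness implies that $\rho(y)\in V(E)=C(G,V(A))$ is the constant function $\rho(\epsilon y)$, which equals $\sa\rho(\epsilon y)$. So an approximate splitting gives a $\Lambda$-linear map $r\colon J(M)\to M^\infty$ with
\begin{equation}\label{eq:ret}
r\sa=\id_M\qquad\text{and}\qquad\rho(r_ky)\to\rho(\epsilon y)\quad(y\in J(M)_0).
\end{equation}
Conversely, such a map is induced by a germ, by the UCT and (E1). Together with $\mu_k(v)=\int_G\gamma_g(v(g))\,dg$, it is an approximate splitting. Here the second half of (R3) holds because a nonzero projection over $C(G,A)$ vanishes nowhere, and a class in $K_0(A)$ that is strictly positive on traces comes from a nonzero projection. It remains to decide when \eqref{eq:ret} can be solved.

Suppose that $r$ exists. In $J(M)$, the kernel of $\omega$ is $\Lambda^+J(M)$, which is a direct summand as a group. If $\omega x=0$, then $\sa x\in\Lambda^+J(M)$, and applying $r$ gives $x\in\Lambda^+M$. If also $x\in nM$, then $\sa x\in n\Lambda^+J(M)$, so $x\in n\Lambda^+M$. This is (i). For $x\in M_0$, the element $y=[1]\otimes x$ is annihilated by $\Lambda^+$, so it lies in $\omega J(M)$. Thus $r_ky\in\omega M$ for large $k$, and $\rho(r_ky)\to\rho(x)$. This is (ii).

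Now assume (i) and (ii). The group $(\Lambda^+M)^\infty$ is pure in $M^\infty$, and it is algebraically compact by \cite[\S42]{Fuc}. It therefore has a graded complement $U$, on which $\omega$ is injective. The map $\Lambda\otimes U\to M^\infty$ is surjective because $\Lambda^+$ is nilpotent. It is injective because every nonzero submodule of $\Lambda\otimes U$ meets $\omega\otimes U$. Hence $M^\infty$ is a coinduced module. Since $\sa$ is split as a map of groups, the inclusion $M\to M^\infty$ extends along $\sa$ to a $\Lambda$-linear map on $J(M)$. It follows that every finitely generated graded submodule $M'$ has a \emph{retraction}, that is, a $\Lambda$-linear map $r'\colon J(M')\to M$ with $r'\sa=\id_{M'}$. We must correct these retractions on traces.
\medskip

\textbf{Claim:} \emph{if $U$ is a finitely generated graded group, then every homomorphism $\xi\colon(\Lambda\otimes U)_0\to\rho(M_0)$ is a pointwise limit of maps $\rho e$, with $e\colon\Lambda\otimes U\to M$ graded and $\Lambda$-linear.}

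Since $\xi$ kills torsion, we may assume that $U=\Z$. We then need a homogeneous $x\in M$ such that the values $\rho(d_Ix)$ are close to prescribed ones, for all monomials $d_I$ of the appropriate parity. Adding $d_{I^c}z$ to $x$ changes $d_Ix$ by $\pm\omega z$, and does not change $d_{I'}x$ unless $I'\subseteq I$. The claim follows from (ii) by downward induction on $|I|$.
\medskip

Given $M'$, choose a retraction $r_1$ for it. Choose a finitely generated graded submodule $M''$ containing the image of $r_1$, and a retraction $r_2$ for $M''$. The map $\xi=\rho r_2-\rho\epsilon$ on $J(M'')_0$ satisfies $\xi\sa=0$. Take $e\colon J(M'')\to M$ from the claim, and set
\[r'=r_2-e\circ(\id-\sa r_1)\colon J(M')\to M.\]
This is a retraction. On any given finite set, $\rho r'-\rho\epsilon$ can be made arbitrarily close to $\xi-\xi\circ(\id-\sa r_1)=0$. Letting $M'$ exhaust $M$ gives \eqref{eq:ret}.
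\end{proof}

\section{Rokhlin actions on classifiable algebras}

This section contains the proofs of the theorems in the introduction. We treat classification first, then the range of the invariant, and finally examples.

We begin with the results needed from classification theory. For unital $Y$, the group $W(Y)=V(Y)/\overline{\rho(K_0(Y))}$ is divisible, and complete in the quotient metric. It is naturally the kernel of the surjection $\Ka(Y)\to K_1(Y)$, where $\Ka$ is Hausdorffized unitary algebraic $K_1$. The \emph{total invariant} of \cite[Section~3]{CGSTW} consists of $\Ell$, total $K$-theory, $\Ka$, and natural maps $\zeta^{(n)}\colon K_0(Y;\Z/n)\to\Ka(Y)$. These maps lift the Bockstein maps, are compatible with the inclusions $\Z/n\to\Z/nm$, and send the reduction of $x\in K_0(Y)$ to $[\rho(x)/n]$.

\begin{enumerate}
\item[(C1)] Any countable graded group with a distinguished even element $u$, together with a metrizable Choquet simplex (possibly empty) and a pairing with $\rho(u)=1$, is the invariant of a classifiable algebra; see \cite[Section~2]{CGSTW}.
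\item[(C2)] Let $Y\in\cN$ be unital and let $B$ be classifiable. Suppose that $\kappa\in KK(Y,B)$ and $t\colon V(Y)\to V(B)$ give a morphism $\Ell(Y)\to\Ell(B)$ which pulls traces back to faithful traces. Then some embedding induces $t$ and the $KL$-class of $\kappa$. If $Y$ is classifiable and $\kappa,t$ are isomorphisms, it can be chosen to be an isomorphism.
\item[(C3)] If $A$ is stably finite, then every automorphism of its total invariant is induced by an automorphism of $A$, and homomorphisms $A\to A_\infty$ with the same total invariant are unitarily equivalent \cite[Section~9]{CGSTW}.
\item[(C4)] Let $Y\in\cN$ be unital and $\OI$-stable, and let $B$ be unital. Full homomorphisms $Y\to B$ with the same $KL$-class are approximately unitarily equivalent. If $B$ is purely infinite and simple, every unit-preserving class in $KK(Y,B)$ is realized by an embedding \cite[Theorems~8.10 and~A]{Gab}.
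\end{enumerate}

Statement (C2) follows from \cite[Theorem~B]{CGSTW} and intertwining, once $(\kappa,t)$ is extended to the total invariant. The map on $\Ka(Y)$ is prescribed on $W(Y)+\bigcup_n\operatorname{im}\zeta^{(n)}$, and the properties of $\zeta^{(n)}$ above show that it is well defined there. It extends compatibly with $K_1$, because $W(B)$ is divisible and $\Ka(B)\cong W(B)\oplus K_1(B)$.

For homomorphisms $\varphi,\varphi'\colon Y\to B$, write $\varphi\sim\varphi'$ if they agree on traces and on $K_*(D\otimes-)$ for all $D\in\cN$. In this case $\Ka(\varphi)-\Ka(\varphi')$ descends to a homomorphism
\[R(\varphi,\varphi')\colon K_1(Y)\to W(B).\]
It vanishes on torsion, by naturality of the maps $\zeta^{(n)}$. A projection $p$ over $C$ gives a Lipschitz homomorphism $W(B)\to W(C\otimes B)$, written $w\mapsto p\otimes w$.

\begin{lma}\label{lma:R}
The group $K_*(C\otimes A)$ is generated by exterior products and torsion elements. If $\varphi\sim\varphi'\colon A\to B$, then $\id_C\otimes\varphi\sim\id_C\otimes\varphi'$. The map $R(\id\otimes\varphi,\id\otimes\varphi')$ vanishes on products from $K_1(C)\times K_0(A)$, and sends $[p]\times x$ to $p\otimes R(\varphi,\varphi')(x)$.
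\end{lma}
\begin{proof}
By \eqref{eq:cont}, the first assertion reduces to two algebras with cyclic $K$-theory. Their tensor product has torsion $K$-theory unless both groups are infinite, in which case the exterior product generates.

If $\tau\in T(C\otimes B)$ and $c\geq0$, then $\tau(c\otimes-)$ is a positive trace on $B$. This gives the second assertion. For a unitary $u$ over $C$, the class of $u\otimes q+1\otimes(1-q)$ in $\Ka(C\otimes B)$ is additive in the projection $q$ and invariant under unitary equivalence. So it depends only on $[q]\in K_0(B)$. Finally, $v\mapsto p\otimes v+(1-p)\otimes1$ induces a map on $\Ka$ that restricts to $p\otimes-$ on $W(B)$.
\end{proof}

\begin{thm}\label{thm:class}
Let $\alpha$ and $\beta$ be Rokhlin actions of $G$ on classifiable algebras $A$ and $B$. Let $\theta_0\colon A\to B$ be an isomorphism with $\Ell((\id\otimes\theta_0)\alpha)=\Ell(\beta\theta_0)$. Then there is an equivariant isomorphism $A\to B$ inducing $\Ell(\theta_0)$.
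\end{thm}
\begin{proof}
We may assume that $A=B$ and $\theta_0=\id$. We will conjugate $\alpha$ only by automorphisms acting trivially on $\Ell(A)$. Let $(\psi_k)$ be as in Definition~\ref{df:Rp} for $\beta$, with germ $r$ and associated homomorphism $\Psi\colon E\to A_\infty$.
\medskip

\textbf{Claim 1:} \emph{we may assume that $\alpha\sim\beta$.}

Fix a presentation $(A_m,i_m)$ of $A$ with $A_0=0$. For a $KK$-class or a germ $x$ from $A$ to $A$, put $\mathrm{def}(x)=(1\otimes x)\alpha-\beta x$. Let $\cX$ be the set of $x\in KK(A,A)$ such that $x-1$ and $\mathrm{def}(x)$ vanish on $K_*(A)$. By hypothesis, $1\in\cX$.

Suppose that $x\in\cX$ and $\mathrm{def}(x)i_m=0$. Consider the germ $y=r(1\otimes x)\alpha$. Since $r\beta=1$, we have $y-x=r\circ\mathrm{def}(x)$. So $y$ is the identity on $K_*(A)$, and $yi_m=xi_m$. Moreover,
\[\beta y=(1\otimes r)\Delta(1\otimes x)\alpha=(1\otimes r)(1\otimes1\otimes x)(1\otimes\alpha)\alpha=(1\otimes y)\alpha.\]
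Hence Lemma~\ref{lma:key} applies to $y$ with $S=\alpha_*K_*(A)$, and the set of classes in that lemma is $\cX$. Choose $n>m$ such that $\alpha i_{m+1}$ factors through $C\otimes A_n$. For large $k$ we get $x'\in\cX$ with $x'i_n=(yi_n)_k$, and therefore
\[x'i_m=xi_m\qquad\text{and}\qquad\mathrm{def}(x')i_{m+1}=0.\]

By induction and (E2), there is $x\in KK(A,A)$ which is the identity on $K_*(A)$ and has $\mathrm{def}(x)i_m=0$ for all $m$. By (C2), its $KL$-class is that of an automorphism fixing all traces. Conjugating $\alpha$ by this automorphism proves the claim.
\medskip

\textbf{Claim 2:} \emph{if $A$ is stably finite, we may also assume that $R(\alpha,\beta)=0$.}

Set $c=R(\alpha,\beta)$. For each $x\in K_1(A)$, use Lemma~\ref{lma:R} to fix an expression $\alpha_*x=\sum_i[p_i]\times x_i$, modulo torsion and products from $K_1(C)\times K_0(A)$. For a function $f\colon K_1(A)\to W(A)$, put
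\[\partial f(x)=\sum_ip_i\otimes f(x_i)-\beta_*f(x)\in W(E).\]
Let $\mathcal H$ be the group of homomorphisms $K_1(A)\to W(A)$ vanishing on torsion. By (C3), each $f\in\mathcal H$ equals $R(\theta,\id)$ for an automorphism $\theta\sim\id$. Comparing $(\id\otimes\theta)\alpha$, $\alpha$, $\beta$ and $\beta\theta$ in this order, Lemma~\ref{lma:R} gives
\begin{equation}\label{eq:def}
R((\id\otimes\theta)\alpha,\beta\theta)=c+\partial f.
\end{equation}
It therefore suffices to find $f\in\mathcal H$ with $c+\partial f=0$.

Given $f$ and $\theta$ as above, set $\Phi=\Psi(\id\otimes\theta)\alpha$. Then $\Phi\sim\Psi\beta\theta=\iota\theta\sim\iota$. By \eqref{eq:def}, the map $F=R(\Phi,\iota)$ satisfies $F-\iota_*f=\Psi_*(c+\partial f)$. For any $Y$, the formula $(y_k)\mapsto([\wh{y_k}])$ defines a contractive homomorphism from $W(Y_\infty)$ to the bounded sequences in $W(Y)$ modulo null sequences. Let $(F_k(x))_k$ represent the image of $F(x)$. Then
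\[\limsup_k\|F_k(x)-f(x)\|\leq\|(c+\partial f)(x)\|.\]
As in Claim~1, we have $(\id\otimes\Phi)\alpha=\beta_\infty\Phi$ as maps into $E_\infty$. The computation of \eqref{eq:def}, with $\Phi$ in place of $\theta$, thus gives $c(x)+\partial F_k(x)\to0$.

The maps $F_k$ are asymptotically additive and tend to zero on torsion. Every finitely generated subgroup of $K_1(A)/\mathrm{torsion}$ is free, and $W(A)$ is divisible. So some element of $\mathcal H$ agrees with $F_k$ on representatives of a basis of such a subgroup. It follows that, for every finite $X\subseteq K_1(A)$ and $\delta>0$, there is $f'\in\mathcal H$ with
\[\|(c+\partial f')(x)\|<\delta\quad\text{and}\quad\|f'(x)-f(x)\|<\|(c+\partial f)(x)\|+\delta\qquad(x\in X).\]
Iterate this with $\delta=2^{-n}$ and with finite sets increasing to $K_1(A)$. The resulting sequence in $\mathcal H$ is pointwise Cauchy, and its limit solves $c+\partial f=0$. This proves the claim.
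\medskip

By Theorem~\ref{thm:BSV}, it remains to show that $\alpha$ and $\beta$ are approximately unitarily equivalent. If $A$ is purely infinite, this follows from Claim~1 and (C4). Otherwise $\alpha$ and $\beta$ have the same total invariant, and hence so do $\Psi\alpha$ and $\Psi\beta=\iota$. By (C3), there are unitaries $u_k\in A$ with $\psi_k\alpha-\Ad(u_k)\to0$. Since $\beta\psi_k\alpha-(\id\otimes\psi_k\alpha)\alpha\to0$, we obtain
\[\Ad(\beta(u_k))\circ\beta-\Ad(1\otimes u_k)\circ\alpha\to0.\qedhere\]
\end{proof}

This proves the first part of Theorem~\ref{A}. The second follows from (C2), since $K_*(E)=K_*(C)\otimes K_*(A)$ naturally when $K_*(C)$ is torsion-free.

We turn to the range of the invariant.

\begin{df}\label{df:T}
We say that $G$ satisfies \emph{condition} $(*)$ if $C$ is the closure of an increasing union of unital subalgebras $C_m\in\cN$ with the following property. Each $C_m$ is a finite direct sum of algebras that have a faithful tracial state and whose tracial states all agree on $K_0$.
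\end{df}

Every compact group satisfies $(*)$: pass to Lie quotients and decompose them into connected components. So does every finite quantum group. If $\Gamma$ is torsion-free and amenable, then all tracial states of $C^*(\Gamma)$ agree on $K_0$, by the surjectivity of the assembly map \cite{HK} and the index theorem for flat bundles of Hilbert modules \cite{Sch}. So the dual of $\Gamma$ satisfies $(*)$ as well.

\begin{lma}\label{lma:exist}
Suppose that $A$ is purely infinite or that $G$ satisfies $(*)$. Let $r$ and $(\mu_k)$ satisfy (R3) and $r[1]=[1]$. Then there is an asymptotically isometric approximate morphism $(\psi_k)$ from $E$ to $A$ that has germ $r$ and satisfies \eqref{eq:mu}.
\end{lma}
\begin{proof}
Suppose first that $A$ is purely infinite. By (C1) and (C2), there are Kirchberg algebras $P_1\subseteq P_2\subseteq\cdots$ in $\cN$ with finitely generated $K$-theory and with limit $P$, and an embedding $E\to P$ that is a $KK$-equivalence. For fixed $n$ and large $k$, the germ $r$ gives a unit-preserving class in $KK(P_n,A)$, which is realized by an embedding. By nuclearity there are ucp maps $P\to P_n$ converging to $\id_P$. We take the compositions $E\to P\to P_n\to A$, with $n=n(k)$ tending to infinity sufficiently slowly.

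Now let $A$ be stably finite. Let $C'$ be one of the summands of some $C_m$, and put $E'=C'\otimes A$. By (R3) and cancellation, for large $k$ there is a nonzero projection $p_k\in A$ with class $r_k[1_{E'}]$, and the projections for the different summands of $C_m$ can be chosen to add up to $1$. Fix $\eta\in(0,1)$. It suffices to construct asymptotically multiplicative and isometric ucp maps $\psi_k\colon E'\to p_kAp_k$ which induce the restriction of $r$ and satisfy
\begin{equation}\label{eq:eta}
\limsup_k\|\wh{\psi_kf}-\mu_k\wh f\|\leq2\eta\|f\|\qquad(f\in E').
\end{equation}
Indeed, one then adds over the summands, composes with ucp maps $C\to C_m$ converging to the identity, and lets $m\to\infty$ and $\eta\to0$ slowly.

We follow the plan of the first paragraph. Since $r_k$ and $\mu_k$ are only approximately compatible, we give $P_n$ extra traces to absorb the error. Let $M^n$ be increasing finitely generated graded subgroups that contain $[1]$ and exhaust $K_*(E')$. Let $H_n$ be the affine space of homomorphisms $M^n_0\to\R$ sending $[1]$ to $1$, and let $S_n\subseteq H_n$ be the image of $T(E')$. States on $M_0^n$ extend to states on $K_0(E')$, and these come from traces \cite{BR,Haa}. Hence
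\begin{equation}\label{eq:states}
S_n=\{s\in H_n:s\geq0\text{ on }M^n_0\cap K_0(E')^+\}.
\end{equation}
Choose finite sets $Z_n\subseteq H_n$ whose convex hulls are neighborhoods of $S_n$. Taking $Z_{n+1}$ close enough to $S_{n+1}$, we arrange that each of its points restricts to the midpoint of a point of $S_n$ and a point of $\operatorname{conv}Z_n$.

By (C1), there is a classifiable $P_n$ with $K_*(P_n)=M^n$ and $V(P_n)=V(E')\oplus\R^{Z_n}$, with the evident pairing. By (C2), the inclusion $M^n\subseteq M^{n+1}$ is induced by an embedding $P_n\to P_{n+1}$ whose map on traces fixes $T(E')$ and is given on $Z_{n+1}$ by the midpoint decompositions. Each of these maps halves the mass outside $T(E')$. So $P=\varinjlim P_n$ has $\Ell(P)=\Ell(E')$, and $V(P_n)\to V(P)$ is the first coordinate.

Let $\tau_0$ be a faithful tracial state on $C'$. For $\tau\in T(E')$, the faithful trace $\tau_0\otimes\tau|_A$ agrees with $\tau$ on $K_0(E')$. To see this, we may take $\tau$ to be a product, and then use $(*)$ and the first assertion of Lemma~\ref{lma:R} for $C'$. Thus (C2) gives an embedding $E'\to P$ which is the identity on $K$-theory and acts on traces by $\tau\mapsto(1-\eta)\tau+\eta\,\tau_0\otimes\tau|_A$.
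\medskip

\textbf{Claim:} \emph{for fixed $n$ and large $k$, there are positive maps $\nu_k\colon V(P_n)\to V(A)$ with $\nu_k\rho=\rho r_k$ on $M_0^n$ and $\nu_k(v,w)-\mu_k(v)\to0$ for all $(v,w)$.}

Let $Q$ be the set of positive traces on $E'$ of norm at most one. For $\sigma\in Q$, write $\sigma_*$ for the induced element of $\Hom(M_0^n,\R)$. Let $\Omega$ be the interior of the cone spanned by $Z_n$ in this space. For $\tau\in T(A)$, put $s_k(\tau)=\tau_*r_k|_{M_0^n}$ and $\sigma_k(\tau)=\mu_k^*(\tau)|_{E'}\in Q$. By \eqref{eq:states} and compactness, finitely many of the inequalities defining $S_n$ force a point of $H_n$ into $\Omega$. So (R3) gives $s_k(\tau)\in\Omega$ for large $k$ and all $\tau$. It also gives $s_k(\tau)-\sigma_k(\tau)_*\to0$ uniformly in $\tau$.

Fix $\delta\in(0,1)$ and a finite set $F\ni1$ of contractions in $V(E')$. Consider the open convex set of pairs $(\tau,\sigma)\in T(A)\times Q$ with
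\[s_k(\tau)-\sigma_*\in\Omega\qquad\text{and}\qquad|\sigma(v)-\sigma_k(\tau)(v)|<2\delta\quad(v\in F).\]
For large $k$ it projects onto $T(A)$. Indeed, if $\|\sigma_k(\tau)\|\leq\delta$, take $\sigma=0$. Otherwise take $\sigma=(1-\delta)\sigma_k(\tau)$. Then $s_k(\tau)-\sigma_*$ is uniformly close to the compact subset $[\delta^2,\delta]\cdot S_n$ of $\Omega$.

By (L) we obtain a continuous affine map $\tau\mapsto\sigma(\tau)$. For large $k$, the remainder $s_k(\tau)-\sigma(\tau)_*$ lies in $\overline\Omega$ and is at most $3\delta$ on $[1]$. An affine surjection of polytopes is open. So (L) expresses the remainder as $\sum_{z\in Z_n}b_z(\tau)z$, with $b_z\in V(A)$ nonnegative and $\sum_zb_z\leq3\delta$. Set
\[\nu_k(v,w)(\tau)=\sigma(\tau)(v)+\sum_{z\in Z_n}b_z(\tau)w_z.\]
Letting $F$ grow and $\delta\to0$ slowly proves the claim.
\medskip

By (C2), for large $k$ there is an embedding $P_n\to p_kAp_k$ inducing $\nu_k$ and the $KK$-class given by $r$. The compositions $E'\to P\to P_n\to p_kAp_k$, with $n\to\infty$ slowly, satisfy \eqref{eq:eta} and have the other required properties.
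\end{proof}

The construction of the action itself needs no extra hypothesis on $G$. The way we obtain the UCT from weakly semiprojective Kirchberg algebras is adapted from \cite[Theorem~3.13]{Gar2}.

\begin{prop}\label{prop:build}
Let $\sa\colon\Ell(A)\to\Ell(E)$ be a morphism. Let $(\psi_k)$ be an asymptotically isometric approximate morphism from $E$ to $A$, with germ $r$, and let $(\mu_k)$ satisfy \eqref{eq:mu}. If (R1) and (R2) hold, then $\sa=\Ell(\alpha)$ for a Rokhlin action $\alpha$ on $A$.
\end{prop}
\begin{proof}
By (R1), $\sa$ is injective on $K_*(A)$ and isometric on $V(A)$. The maps $\theta_k=(\id\otimes\psi_k)\Delta\colon E\to E$ form an approximate morphism, and $\Delta\theta_k=(\id\otimes\theta_k)\Delta$. For $f\in E$, let $m(f)$ be the infimum of the norms of its images in the nonzero quotients of $E$.
\medskip

\textbf{Claim 1:} \emph{$m(\theta_kf)\to\|f\|$ for all $f\in E$.}

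Since $A$ is simple and nuclear, the quotients of $E$ come from quotients of $C$. Let $q_k$ be nonzero quotient maps of $C$, and let $q$ be their limit along a free ultrafilter $\cU$. The limit of $q_k\otimes\psi_k$ induces a homomorphism on $q(C)\otimes E$ which kills no nonzero elementary tensor. Hence $\lim_{\cU}\|(q_k\otimes\id)\theta_kf\|=\|(q\otimes\id)\Delta f\|$. This equals $\|f\|$, because $(q\otimes h\otimes\id)\Delta f=1\otimes(h\otimes\id)f$ shows that $(q\otimes\id)\Delta$ is injective. This proves the claim.
\medskip

We now pass to a subsequence, indexed by $n$. Fix dense sequences $(f_i)$ in $E$, $(c_i)$ in $C$ and $(o_i)$ in $\OI$. Suppose that $\theta_1,\dots,\theta_{n-1}$ have been chosen. Put $\theta_{n,j}=\theta_{n-1}\cdots\theta_j$, with $\theta_{n,n}=\id$, and
\[B_n=\{\theta_{n,j}(f_i):i,j\leq n\}.\]
A matrix $b$ within $1/4$ of a projection, or of a unitary, has a well-defined class $[b]$ in $K_0$, or in $K_1$. Let $X_n$ be the finite list of matrices over $B_n$, of size at most $n$, that are within $1/10$ of a projection or of a unitary.

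Choose a finite set $F_n\subseteq E$ containing $B_n$, $\theta_{n-1}(F_{n-1})$, and all $c_i\otimes(\epsilon\otimes\id)(b)$ with $i\leq n$ and $b\in B_n$. Choose also $0<\delta_n\leq\delta_{n-1}/2$, starting from $F_0=\emptyset$ and $\delta_0=1$. We make these choices so that every ucp map $\Theta\colon E\to Y\neq0$ which is $2\delta_n$-multiplicative on $F_n$ has the following properties.
\begin{enumerate}
\item[(a)] $\|\Theta b\|\geq m(b)-2^{-n}$ and $\|\wh{\Theta b}\|\leq\|\wh b\|+2^{-n}$ for $b\in B_n$. If $E$ has no traces, then neither does $Y$.
\item[(b)] The rule $[b]\mapsto[\Theta b]$, for $b\in X_n$, extends to a homomorphism on the subgroup generated by these classes.
\item[(c)] If $Y$ is simple, separable and nuclear, and $\Theta$ is $2\delta_n$-isometric on $F_n$, then some subalgebra of $Y\otimes\OI$ belonging to $\cN$ contains, up to $2^{-n}$, all $\Theta b\otimes o_i$ with $b\in B_n$ and $i\leq n$.
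\end{enumerate}

If no choice worked, a sequence of counterexamples would give a homomorphism from $E$ to an ultraproduct. For (a) and (b) this is immediately contradictory. For (c), we would get an embedding of $E\otimes\OI$ into the purely infinite simple algebra $\prod_{\cU}(Y_j\otimes\OI)$. As in Lemma~\ref{lma:exist}, embed $E\otimes\OI$ by a $KK$-equivalence into $P=\varinjlim P_t$, where the $P_t$ are UCT Kirchberg algebras with finitely generated $K$-theory. By (C4), the first embedding factors through $P$ up to approximate unitary equivalence. So the elements in (c) are arbitrarily close to a homomorphic image of some $P_t$. Since $P_t$ is weakly semiprojective \cite{Spi}, this homomorphism lifts to homomorphisms $P_t\to Y_j\otimes\OI$, a contradiction.

Next, using Claim~1, (R1) and (R2), take the $n$-th term so far out in the original sequence that:
\begin{enumerate}
\item[(d)] $\psi_n$ and $\theta_n$ are $\delta_n$-multiplicative on $F_n$, and $m(\theta_nf)\geq\|f\|-\delta_n$ for $f\in F_n$;
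\item[(e)] for $b\in X_n$ we have $[\theta_nb]=\sa[\psi_nb]$, and $[\psi_nb]=x$ if $[b]=\sa x$;
\item[(f)] $\|\wh{\psi_nb}-\mu_n\wh b\|$ and $\|\wh{\theta_nb}-\sa\mu_n\wh b\|$ are less than $2^{-n}$ for $b\in B_n$, and $\|\mu_n\sa v-v\|<2^{-n}$ for $v=\mu_{n-1}\wh b$ with $b\in B_{n-1}$.
\end{enumerate}

Define $\Theta_n\colon E\to E_\infty$ by $\Theta_nf=(\theta_{j,n}f)_{j\geq n}$. Then $\Theta_n=\Theta_{n+1}\theta_n$. By (d), $\Theta_n$ is $2\delta_n$-multiplicative and $2\delta_n$-isometric on $F_n$. The sets $\Theta_n(B_n)$ increase, and the closure $L$ of their union is a separable unital $C^*$-algebra containing every $\Theta_n(E)$. It is a generalized inductive limit of nuclear algebras with ucp connecting maps, so it is nuclear \cite[Proposition~5.1.3]{BK}. Let $(\pi_n)$ be a ucp lift of the inclusion $L\subseteq E_\infty$. Thus $\pi_n\Theta_j-\theta_{n,j}\to0$ for each $j$.
\medskip

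\textbf{Claim 2:} \emph{$L$ is simple and satisfies the UCT.}

Let $I$ be a proper ideal and let $b\in B_n$. Apply (a), at stage $n+1$, to $\Theta_{n+1}$ followed by the quotient map. With (d), this gives
\[\|\Theta_nb+I\|\geq m(\theta_nb)-2^{-n}\geq\|\Theta_nb\|-\delta_n-2^{-n}.\]
Hence the quotient map is isometric, and $I=0$. By (c), the nuclear algebra $L\otimes\OI$ is locally approximated by algebras in $\cN$. It satisfies the UCT by \cite[Theorem~1.1]{Dad}, and therefore so does $L$.
\medskip

\textbf{Claim 3:} \emph{there is a Rokhlin action $\lambda$ on $L$ with $\lambda\Theta_n=(\id\otimes\Theta_n)\Delta$.}

The embedding $\Delta_\infty\colon E_\infty\to(C\otimes E)_\infty$ satisfies $\Delta_\infty\Theta_n=(\id\otimes\Theta_n)\Delta$. So it restricts to an embedding $\lambda\colon L\to C\otimes L$, which inherits coassociativity and the density condition from $\Delta$. Set
\[\Psi_n=\Theta_n\circ\big(\id_C\otimes(\epsilon\otimes\id_A)\pi_n\big)\colon C\otimes L\to L.\]
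This is an approximate morphism by the choice of $F_n$, and $\lambda\Psi_n=(\id\otimes\Psi_n)\Delta$. Finally, $\Psi_n\lambda\Theta_jf$ is asymptotic to $\Theta_n(\id\otimes\epsilon\otimes\id)\Delta\theta_{n,j}f=\Theta_jf$. Thus $\Psi_n\lambda\to\id$.
\medskip

\textbf{Claim 4:} \emph{there is an isomorphism $(\kappa,t)\colon\Ell(L)\to\Ell(A)$ such that $(\pi_n)$ induces $\sa\kappa$ on $K$-theory and $\wh{\pi_nx}\to\sa t\wh x$ for $x\in L$. The approximate morphism $\varphi_n=\psi_n\pi_n$ induces $\kappa$ and $t$ in the same sense.}

A projection or unitary $w$ over $L$ is within $1/100$ of some $\Theta_jb$, where the entries of $b$ are among the $f_i$. For large $n$, the matrix $\theta_{n,j}b$ lies in $X_n$ and has class $[\pi_nw]$. By (e), the classes $[\varphi_nw]$ are eventually equal to some $\kappa[w]$, and $[\pi_nw]=\sa\kappa[w]$ for large $n$. This defines $\kappa$. By (b), $\Theta_n$ sends $\sa\kappa z$ back to $z$ for large $n$, so $\kappa$ is injective.

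Let $x\in K_*(A)$ be homogeneous. After adding a multiple of $[1]$ in the even case, $\sa x$ is the class of a projection or unitary. Choose a matrix $b$ over the $f_i$ within $1/100$ of it. For large $n$, we have $\theta_{j,n}b\in X_j$ for all $j\geq n$, and these matrices all have class $\sa x$ by (e). So $\kappa[\Theta_nb]=x$, and $\kappa$ is surjective.

If $A$ has no traces, then neither does $L$, by (a). Otherwise, let $x=\Theta_jf_i$ and $x_n=\theta_{n,j}f_i$, and put $v_n=\mu_n\wh{x_n}$. For $n\geq i,j$, condition (f) gives
\[\|\wh{x_{n+1}}-\sa v_n\|<2^{-n}\qquad\text{and}\qquad\|v_{n+1}-v_n\|<2^{1-n}.\]
By density, $\wh{\varphi_nx}$ converges for every $x\in L$, and $\wh{\pi_nx}$ converges to the image of the limit under $\sa$. The limit is positive, unital and tracial in $x$, so it defines $t\colon V(L)\to V(A)$. For $x$ as above, (a) gives $\|\wh x\|\leq\lim\|\wh{x_n}\|=\|t\wh x\|$. Hence $t$ is isometric.

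Given $v\in V(A)$, choose $f_i$ with $\wh{f_i}$ close to $\sa v$. For large $n$, the element $t\wh{\Theta_nf_i}$ is within $2^{2-n}$ of $\mu_n\wh{f_i}$, which is close to $v$ by (R1). So $t$ is surjective. Lastly, for a projection $w$ we have $t\rho[w]=\lim\rho[\varphi_nw]=\rho\kappa[w]$. This proves the claim.
\medskip

Evaluating on $\Theta_j(E)$ shows that $(\id\otimes\varphi_n)\lambda-\pi_{n+1}\to0$. Hence $(1\otimes t)\lambda=\sa t$ on $V(L)$, and the germ $y$ of $(\varphi_n)$ satisfies $(1\otimes y)\lambda=\sa\kappa$ on $K_*(L)$. Lemma~\ref{lma:key}, with $S=\lambda_*K_*(L)$, gives a class $\kappa'\in KK(L,A)$ which induces $\kappa$ and satisfies $(1\otimes\kappa')\lambda=\sa\kappa$ on $K_*(L)$.

The algebra $L\otimes\mathcal Z$ is classifiable, and the inclusion of $L$ is a $KK$-equivalence that identifies the traces. By (C2), some isomorphism $L\otimes\mathcal Z\to A$ induces $t$ and the $KL$-class of $\kappa'$. It carries $\lambda\otimes\id_{\mathcal Z}$ to the required action.
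\end{proof}

\begin{thm}\label{thm:range}
Let $A$ be classifiable, and suppose that $A$ is purely infinite or that $G$ satisfies $(*)$. For a morphism $\sa\colon\Ell(A)\to\Ell(C(G)\otimes A)$, the following are equivalent:
\begin{enumerate}
\item $\sa=\Ell(\alpha)$ for a Rokhlin action $\alpha$ of $G$ on $A$;
\item $\sa$ is approximately split.
\end{enumerate}
The action $\alpha$ is unique up to conjugacy.
\end{thm}
\begin{proof}
Theorem~\ref{thm:nec} shows that (1) implies (2). The converse follows from Lemma~\ref{lma:exist} and Proposition~\ref{prop:build}. Uniqueness is Theorem~\ref{thm:class}.
\end{proof}

\begin{cor}\label{cor:list}
The assignment $(A,\alpha)\mapsto(K_*(A),[1],T(A),\rho)$ gives the bijections in Theorem~\ref{C}.
\end{cor}
\begin{proof}
An action makes $K_*(A)$ a $\Lambda$-module with $d_i[1]=0$, and a connected group fixes $\rho(K_0(A))$. Conditions (i) and (ii) hold by Theorem~\ref{thm:nec} and Proposition~\ref{prop:ext}. Injectivity follows from Theorem~\ref{A}. Surjectivity follows from (C1), Proposition~\ref{prop:ext} and Theorem~\ref{thm:range}.
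\end{proof}

\begin{eg}\label{eg}
Let $A$ be the rotation algebra with irrational angle $\vartheta$. It has a unique trace, $M_1=\Z^2$, and $\rho$ identifies $M_0$ with $\Z+\vartheta\Z$. For $G=\T$, write $d=d_1$. By (i) and (ii), the subgroup $(dM)_0=(\ker d)_0$ is pure in $M_0$ and has rank two, so it equals $M_0$. Hence $d$ vanishes on $M_0$ and maps $M_1$ isomorphically onto $M_0$. Every such $d$ satisfies (i) and (ii), and any two differ by an automorphism of $M_1$. So $A$ has exactly one Rokhlin action of $\T$ up to conjugacy. For $G=\T^2$, condition (i) forces $\omega M$ to have rank one, which contradicts (ii).

On the other hand, take $M_0=M_1=\Z$ and $u=1$. Let $d$ be the identity from $M_1$ to $M_0$, and zero on $M_0$. Then (i) and (ii) hold for every $X$ and every circle action on it. The resulting Rokhlin actions become conjugate after tensoring with $\OI$, so they are all unitally $KK^\T$-equivalent. Thus equivariant $KK$-theory alone does not classify Rokhlin actions on stably finite algebras.
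\end{eg}

\begin{rem}\label{rem:limits}
Suppose that a circle action is an equivariant inductive limit of translation actions on algebras $C(\T)\otimes B_n$. A projection over $C(\T)\otimes B_n$ has the same traces as a constant, hence invariant, projection. Therefore $\rho((\ker d)_0)=\rho(M_0)$. Theorem~\ref{C} requires only density. For example, it allows $\rho$ to identify $(\ker d)_0\subseteq M_0$ with $\Z+\vartheta\Z\subseteq\Z+\vartheta\Z+\vartheta'\Z$, where $1,\vartheta,\vartheta'$ are rationally independent. So the connecting maps in Proposition~\ref{prop:build} cannot in general be chosen multiplicative, even for the circle.
\end{rem}

\end{document}
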